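# Strassen's theorem without first moments in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côté, Hu and Wang proved that, on the real line, convex order is equivalent to the existence of a martingale representation, with no moment assumption. We extend their theorem to $\mathbb R^d$. To each law $\nu$ we attach a cone of heavy-tail directions. When this cone has at most countably many faces, as it always does for $d\le 2$, we give a necessary and sufficient condition for the equivalence to hold with second marginal $\nu$. All product laws satisfy the condition. We also represent the convex order between arbitrary laws on $\mathbb R^d$ by a martingale with a drift in the cone. Finally, for $d\ge2$, the set of laws admitting a martingale representation with a fixed second marginal can be complete analytic. Hence no Borel family of tests characterizes representable pairs.

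## 1. Introduction

Let $\mathcal P$ be the space of probability laws on $\mathbb R^d$, with the weak topology. Write $\mu\le_{\rm cx}\nu$ if $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for every convex $\varphi:\mathbb R^d\to\mathbb R$ for which both integrals are defined, possibly infinite. Replacing $\varphi$ by $\varphi\vee(-n)$ shows that it suffices to test functions that are bounded below.

Write $\mu\preceq\nu$ if there are $X\sim\mu$, $Y\sim\nu$ and a $\sigma$-algebra $\mathcal G$ such that
$$\mathbb E[|Y|\mid\mathcal G]<\infty,\qquad \mathbb E[Y\mid\mathcal G]=X\quad\text{a.s.}$$
We call $(X,Y,\mathcal G)$ a *representation*. Between random vectors, both relations refer to the laws. They extend to finite measures of equal mass by normalization. By Jensen's inequality, $\preceq$ implies $\le_{\rm cx}$. Call $\nu$ a **Strassen law** if every $\mu\le_{\rm cx}\nu$ satisfies $\mu\preceq\nu$.

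### Previous results

The following are known to be Strassen laws:

- every integrable law on $\mathbb R^d$ (Strassen [8]);
- every law on $\mathbb R$ (the main theorem of Côté, Hu and Wang [2, Theorem 2]);
- every law on $\mathbb R^d$ all of whose nonzero linear projections have undefined mean [2, Theorem 3].

Example 2 of [2] gives a planar law that is not a Strassen law. Elton and Hill [5] had found a related failure for a weaker version of the convex order. To my knowledge, no criterion was known for $d\ge2$ between the two extremes of integrability and undefined mean in every direction.

### New results

Define
$$K(\nu)=\Big\{a:\int(a\cdot y)_+\,\nu(dy)<\infty\Big\},\qquad D(\nu)=\{v:\ a\cdot v\le0\text{ for all }a\in K(\nu)\}.$$
Both are convex cones, and $D(\nu)$ is closed. A *face* of a convex cone $D$ is a convex subcone $F\ni0$ such that $w,w'\in D$ and $w+w'\in F$ imply $w,w'\in F$. We write $P_F$ for the orthogonal projection onto $F^\perp$, and $\mathcal L(\cdot)$ and $\mathcal L(\cdot\mid\cdot)$ for laws and conditional laws.

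**Theorem 1.** *Let $\nu\in\mathcal P$, $Y\sim\nu$ and $D=D(\nu)$. Consider the following statements.*

*(a) $\nu$ is a Strassen law.*

*(b) $Y+v\preceq Y$ for every $v\in D$.*

*(c) For every face $F$ of $D$, almost surely $F\subseteq D\big(\mathcal L(Y\mid P_FY)\big)$.*

*If $D$ has at most countably many faces, in particular if $d\le2$, then (a), (b) and (c) are equivalent.*

*For arbitrary $D$, we have (a)$\Rightarrow$(b)$\Leftrightarrow$(c). Moreover, (c) implies $X+v\preceq Y$ whenever $X\le_{\rm cx}Y$ and $v$ is in the relative interior of $D$.*

Condition (c) says that the heavy tails along a face survive conditioning on the coordinates orthogonal to it. It holds trivially for $F=\{0\}$ and for a face spanning $\mathbb R^d$. No other faces occur when $D=\{0\}$, when $d=1$, or when $D=\mathbb R^d$. These are the three known cases above, so Theorem 1 contains all of them.

**Corollary.**

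1. *Let $Y=Y_0+\sum_{i=1}^m\zeta_iv_i$, where $v_i\in\mathbb R^d$, the vector $Y_0$ is integrable, the $\zeta_i$ are arbitrary real random variables, and $Y_0,\zeta_1,\dots,\zeta_m$ are independent. Then $\mathcal L(Y)$ is a Strassen law. In particular, every product law on $\mathbb R^d$ is one.*
2. *Suppose $K=K(\nu)$ is a subspace, as it is when $\nu$ is symmetric. Let $Q$ be the orthogonal projection onto $K$. Then $\nu$ is a Strassen law if and only if, almost surely, every $a\cdot y$ with $a\in K^\perp\setminus\{0\}$ has undefined mean under $\mathcal L(Y\mid QY)$.*
3. *For $0<\alpha\le1$, the Pareto law with density proportional to $(1+y_1+y_2)^{-2-\alpha}$ on $\mathbb R_+^2$ is not a Strassen law.*
4. *If $\mu_0\le_{\rm cx}\mu_1\le_{\rm cx}\cdots$ and $\mu_1,\mu_2,\dots$ are Strassen laws, there is an adapted process with $X_n\sim\mu_n$ and $\mathbb E[X_n\mid\mathcal F_m]=X_m$ for all $m\le n$.*

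The next theorem describes the convex order with no assumption on either law. For $d=1$, the corresponding reduction to monotone convex orders is due to Côté and Wang [3, Lemma 1].

**Theorem 2.** *For all $\mu,\nu\in\mathcal P$, the following are equivalent.*

*(i) $\mu\le_{\rm cx}\nu$.*

*(ii) There are $X\sim\mu$, $Y\sim\nu$ and a $D(\nu)$-valued random vector $V$ with $\mathbb E[Y+V\mid X]=X$.*

*(iii) $\mu$ is a weak limit of laws $\mu_n\preceq\nu$.*

Thus $\nu$ is a Strassen law exactly when $\{\mu:\mu\preceq\nu\}$ is closed. For other $\nu$, one might hope to describe this set by a richer class of tests. This is impossible in general, even under moment conditions arbitrarily close to integrability.

**Theorem 3.** *Let $d\ge2$, and let $g:[0,\infty)\to[0,\infty)$ be nondecreasing with $g(r)=o(r)$ as $r\to\infty$. There is a purely atomic $\nu\in\mathcal P$ with $\int g(|y|)\,d\nu<\infty$ such that $\{\mu:\mu\preceq\nu\}$ is complete analytic, and hence not Borel.*

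*Consequently, there is no standard Borel space $\Theta$ and Borel set $B\subseteq\mathcal P\times\Theta$ such that*
$$\mu\preceq\nu\iff(\mu,\theta)\in B\ \text{ for every }\theta\in\Theta .$$

Section 5 shows that the countability assumption in Theorem 1 cannot be dropped in $\mathbb R^4$. I do not know whether it can be dropped in $\mathbb R^3$.

## 2. Preliminaries

Besides elementary convex analysis, we use four standard results.

- **(S)** Let $\xi,\zeta$ be integrable in $\mathbb R^n$, with $\mathbb Ef(\xi)\le\mathbb Ef(\zeta)$ for all coordinatewise nondecreasing convex $f$. Then they can be coupled so that $\mathbb E[\zeta\mid\xi]\ge\xi$ coordinatewise ([8]; see [7, Section 7.A]).
- **(W)** An integrable law on $\mathbb R^d$ with mean $x$ is a mixture of finitely supported laws with mean $x$ [9, 10].
- **(J)** A Borel map between standard Borel spaces has analytic range, and it has a universally measurable right inverse on that range (Jankov–von Neumann; [6, Theorem 18.1]).
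- **(T)** The trees on $\mathbb N$ that have an infinite branch form a complete analytic set [6, Theorem 27.1]. Such a set is not coanalytic.

**Lemma 1.**

*(a) The relation $\preceq$ is an analytic subset of $\mathcal P^2$.*

*(b) If $z\mapsto(\mu_z,\nu_z)$ is measurable and $\mu_z\preceq\nu_z$ almost everywhere under a probability $\rho$, then $\int\mu_z\,d\rho\preceq\int\nu_z\,d\rho$.*

*(c) If $(X,Y,\mathcal G)$ is a representation and $Z$ is a $\mathcal G$-measurable random vector, then $\mathcal L(X\mid Z)\preceq\mathcal L(Y\mid Z)$ a.s.*

*(d) If $\mu\preceq\nu$, there is a Borel family of finitely supported laws $\kappa(x,u)$ with mean $x$ such that $\nu=\int\!\int_0^1\kappa(x,u)\,du\,\mu(dx)$.*

*(e) If $\mu_0\preceq\mu_1\preceq\cdots$, there is an adapted process with $X_n\sim\mu_n$ and $\mathbb E[X_n\mid\mathcal F_m]=X_m$ for $m\le n$. In particular, $\preceq$ is transitive.*

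*Proof.* Write $\bar p$ for the mean of an integrable law $p$. Then $\mu\preceq\nu$ if and only if some probability $\Lambda$ on the Borel set of integrable laws satisfies
$$\mu=\int\delta_{\bar p}\,\Lambda(dp),\qquad\nu=\int p\,\Lambda(dp).\tag{1}$$
Indeed, given a representation, take the law of $p=\mathcal L(Y\mid\mathcal G)$. Conversely, draw $p$ from $\Lambda$, draw $Y$ from $p$, and put $\mathcal G=\sigma(p)$.

The map $\Lambda\mapsto(\mu,\nu)$ is Borel, which proves (a). For (b), select $\Lambda_z$ by (J) and integrate. For (c), use the conditional law of $\mathcal L(Y\mid\mathcal G)$ given $Z$ as $\Lambda$.

The proof of (b) also applies when $\Lambda$ is required to be carried by finitely supported laws. Apply this version to the mixture (1), using (W). It follows that $\Lambda$ can always be chosen of this kind. Disintegrate it with respect to $\bar p=x$, and realize the conditional law as the law of $\kappa(x,U)$ with $U$ uniform. On the exceptional null set put $\kappa(x,u)=\delta_x$. This proves (d).

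For (e), take kernels $\kappa_n$ for $\mu_{n-1}\preceq\mu_n$. Let $X_0\sim\mu_0$ and uniform variables $U_1,U_2,\dots$ be independent. Given these, run the Markov chain with transitions $\kappa_n(\cdot,U_n)$. Since $X_{n-1}$ is independent of $U_n$, we get $X_n\sim\mu_n$. Put $\mathcal F_m=\sigma(X_0,\dots,X_m,U_1,U_2,\dots)$. Given $\mathcal F_m$, the law of $X_n$ is finitely supported with mean $X_m$. ∎

The next lemma consists of two cases of the results of [2]. We give direct proofs. The idea of repeatedly removing half of the mass is taken from [2]. We write $|\gamma|$ for the total mass of a measure $\gamma$.

**Lemma 2.**

*(a) If $\eta$ is a law on $\mathbb R^k$ with $K(\eta)=\{0\}$, then $\mu\preceq\eta$ for every law $\mu$ on $\mathbb R^k$.*

*(b) If $X\ge Y$ are real random variables and $\mathbb EY_+=\infty$, then $X\preceq Y$.*

*Proof.* (a) For a finite measure $\rho$, let
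$$Z(\rho)=\Big\{\int y\,d\sigma:\ 0\le\sigma\le\rho,\ \sigma\text{ has bounded support}\Big\}.$$
This set is convex, and
$$\sup_{z\in Z(\rho)}a\cdot z=\int(a\cdot y)_+\,d\rho.\tag{2}$$
So $Z(\rho)=\mathbb R^k$ whenever $\rho$ agrees with $\eta$ outside a bounded set.

By Lemma 1(b) and translation, it suffices to prove $\delta_0\preceq\eta$. Let $B_n$ be the ball of radius $n$ about $0$, and put $\rho_1=\eta$. Inductively choose a boundedly supported $\sigma_n\le\rho_n|_{B_n^c}$ such that $\beta_n=\rho_n|_{B_n}+\sigma_n$ satisfies $\int y\,d\beta_n=0$. Put $\rho_{n+1}=\rho_n-\beta_n$. This measure agrees with $\eta$ outside a bounded set and vanishes on $B_n$. Hence $\eta=\sum_n\beta_n$ is a mixture of centered laws.

(b) Let $\gamma$ be a finite measure on $\{(x,y):x\ge y\}$ with $\int y_+\,d\gamma=\infty$. Superscripts will denote marginals. Choose $R>0$ so that $\gamma_0=\gamma|_{[-R,R]^2}$ has mass at least $|\gamma|/2$. Then choose $R'$ so that $\tau=\gamma|_{\{R<y\le R'\}}$ satisfies $\int(y-R)\,d\tau>2R|\gamma|$.

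Let $\sigma=\tau^2/|\tau|$, and let $b>R$ be its mean. On the support of $\gamma_0$, define $q=(x-y)/(b-y)\in[0,1]$. The law $(1-q)\delta_y+q\sigma$ has mean $x$, so
$$\gamma_0^1\preceq\beta:=\int\big((1-q)\delta_y+q\sigma\big)\,d\gamma_0 .$$
Also,
$$c:=\frac1{|\tau|}\int q\,d\gamma_0\le\frac{2R|\gamma|}{|\tau|(b-R)}\le1.$$

The measures $c\tau^1$ and $(q\gamma_0)^2$ have equal mass. They live on $(R,\infty)$ and $[-R,R]$ respectively, so any coupling $\chi$ of them lives on $\{x\ge y\}$. Thus
$$\gamma'=\gamma-\gamma_0-c\tau+\chi$$
is a nonnegative measure on $\{x\ge y\}$, with marginals $\gamma^1-\gamma_0^1$ and $\gamma^2-\beta$. Its mass is at most $|\gamma|/2$. Since $\beta$ has bounded support, $\int y_+\,d\gamma'=\infty$.

Iterate this step starting from $\mathcal L(X,Y)$, and add the extracted pairs using Lemma 1(b). ∎

## 3. Proof of Theorem 2

Write $K=K(\nu)$ and $D=D(\nu)$.

**(i)$\Rightarrow$(ii).** Let $(a_i)$ be a dense sequence in $K$, and put $\Phi_n(y)=((a_i\cdot y)\vee(-n))_{i\le n}$. This map is $\nu$-integrable, and hence $\mu$-integrable by (i). If $f$ is nondecreasing and convex, then $f\circ\Phi_n$ is convex and bounded below. So (S) gives a submartingale pair $(\xi,\zeta)$ whose marginals are the images of $\mu$ and $\nu$ under $\Phi_n$.

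Given $(\xi,\zeta)$, draw $X$ and $Y$ independently from $\mu(\cdot\mid\Phi_n=\xi)$ and $\nu(\cdot\mid\Phi_n=\zeta)$. Their joint law $\pi_n$ couples $\mu$ and $\nu$, and $\mathbb E[\Phi_n(Y)\mid X]\ge\Phi_n(X)$. By Jensen's inequality, for $i,k\le n$ and bounded continuous $h\ge0$,
$$\int h(x)\big[(a_i\cdot y)\vee(-k)-(a_i\cdot x)\vee(-k)\big]\,d\pi_n\ge0 .$$
The marginals are fixed. Therefore $(\pi_n)$ is tight, and each of these continuous integrands is uniformly integrable. The inequalities pass to a weak limit point, under which
$$a_i\cdot X\le\mathbb E[(a_i\cdot Y)\vee(-k)\mid X]<\infty\qquad\text{for all }i,k.$$
Letting $k\to\infty$ shows that $a_i\cdot Y$ is conditionally integrable and that $\mathbb E[a_i\cdot Y\mid X]\ge a_i\cdot X$.

Let $Q$ be the orthogonal projection onto $\operatorname{span}K$. Finitely many $a_i$ span this space, so $QY$ is conditionally integrable. Put
$$V=X-\mathbb E[QY\mid X]+QY-Y.$$
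Then $a_i\cdot V\le0$ for all $i$, so $V\in D$. Clearly $\mathbb E[Y+V\mid X]=X$.

**(ii)$\Rightarrow$(iii).** We collapse pieces of $\nu$ to their barycenters, as in the fusions of [5]. Put $W=Y+V$ and fix $\varepsilon\in(0,1)$. Choose disjoint Borel sets $A_1,\dots,A_m$ of diameter less than $\varepsilon$ and of positive $\mu$-mass, with total mass above $1-\varepsilon$, on which $\mathbb E[|W|\mid X=x]$ is bounded. Let
$$x_j=\mathbb E[X\mid X\in A_j]=\mathbb E[W\mid X\in A_j].$$
For large $R$, the events $E_j=\{X\in A_j,\ |Y|\le R\}$ have positive probabilities with sum above $1-\varepsilon$, and $|\mathbb E[W\mid E_j]-x_j|<\varepsilon$. Since $V$ is integrable on $E_j$, we may define
$$\beta_j=(1-\varepsilon)\,\mathbb P(E_j,\ Y\in\cdot),\qquad v_j=(1-\varepsilon)\,\mathbb E[V1_{E_j}]\in D .$$

For every $\delta>0$ and every $a$, we have $a\cdot v_j\le\delta\int(a\cdot y)_+\,d\nu$. Indeed, the left side is nonpositive if $a\in K$, and the right side is infinite otherwise. By (2), $v_j$ lies in the closure of $Z(\delta\nu)$.

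Taking $\delta<\varepsilon/m$ small enough, we obtain boundedly supported $\sigma_j\le\delta\nu$ such that the barycenter of $\beta_j+\sigma_j$ is within $2\varepsilon$ of $x_j$. Since $\sum_j(\beta_j+\sigma_j)\le\nu$, we can collapse each of these pieces to its barycenter and leave the rest of $\nu$ in place. The resulting law $\mu'$ satisfies $\mu'\preceq\nu$. It can be coupled with $\mu$ so that the distance is at most $3\varepsilon$ with probability at least $(1-\varepsilon)^2$.

**(iii)$\Rightarrow$(i).** For convex $\varphi$ bounded below,
$$\int\varphi\,d\mu\le\liminf_n\int\varphi\,d\mu_n\le\int\varphi\,d\nu.\qquad∎$$

In particular, $Y+V\le_{\rm cx}Y$ for every $D$-valued $V$. Conversely, let $v\notin D$ and choose $a\in K$ with $a\cdot v>0$. If $\mathbb P(a\cdot Y>c)>0$, the function $(a\cdot y-c)_+$ has strictly larger expectation at $Y+v$ than at $Y$. Hence
$$Y+v\le_{\rm cx}Y\iff v\in D(\nu).\tag{3}$$

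## 4. Proof of Theorem 1

The implication (a)$\Rightarrow$(b) follows from (3).

### 4.1. Necessity of the face condition

The key point is that a representation of a translation in a face can only move parallel to that face.

**Lemma 3.** *Let $F$ be a face of $D(\nu)$ and let $v\in F$. If $Y\sim\nu$ and $Y+v\preceq Y$, then $v\in D(\mathcal L(Y\mid P_FY))$ a.s.*

*Proof.* Write $K=K(\nu)$ and $D=D(\nu)$, and fix $b\in F^\perp$. We first find $a_n,a_n'\in K$ with
$$a_n'-a_n\to b,\qquad a_n\cdot v\to0,\qquad a_n'\cdot v\to0.\tag{4}$$
Consider the convex cone
$$C=\{(a'-a,t):\ a,a'\in K,\ t\ge-a\cdot v\}\subseteq\mathbb R^{d+1},$$
and let $(w,s)$ belong to its polar. Testing against $(0,1)$, $(a',0)$ and $(-a,-a\cdot v)$ gives $s\le0$, $w\in D$ and $|s|v-w\in D$. Since $|s|v\in F$ and $F$ is a face, $w\in F$. Hence $w\cdot b=0$.

By the bipolar theorem, $(b,0)\in\overline C$. This gives (4), because $0\le-a\cdot v\le t$ in the definition of $C$, and $b\cdot v=0$.

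Now let $(X,Y,\mathcal G)$ be a representation in which $X$ has the law of $Y+v$. For $c\in\mathbb R$ and $M>0$, put
$$\varphi(y)=\max\{a_n\cdot y,\ a_n'\cdot y-c,\ -M\}.$$
Let $b_n=a_n'-a_n$ and $\varepsilon_n=\max\{|a_n\cdot v|,|a_n'\cdot v|\}$. The function $\varphi$ is $\nu$-integrable, and $|\varphi(y+v)-\varphi(y)|\le\varepsilon_n$. Therefore the nonnegative variable
$$G=\mathbb E[\varphi(Y)\mid\mathcal G]-\varphi(X)$$
has expectation at most $\varepsilon_n$.

We always have $\varphi(y)\ge a_n\cdot y+(b_n\cdot y-c)_+$. On the $\mathcal G$-measurable event $\{b_n\cdot X\le c,\ a_n\cdot X\ge-M\}$, we also have $\varphi(X)=a_n\cdot X$. So on this event $G\ge\mathbb E[(b_n\cdot Y-c)_+\mid\mathcal G]$. Letting $M\to\infty$ gives
$$\mathbb E\big[1_{\{b_n\cdot X\le c\}}(b_n\cdot Y-c)_+\big]\le\varepsilon_n .$$
By (4) and Fatou's lemma, $\mathbb P(b\cdot X<c<b\cdot Y)=0$. Apply this to all rational $c$, and to the vectors of a basis of $F^\perp$ and their negatives. We obtain $P_FX=P_FY$ a.s.

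Put $\nu_z=\mathcal L(Y\mid P_FY=z)$. Since $P_Fv=0$, we have $\mathcal L(X\mid P_FX=z)=\nu_z*\delta_v$. Lemma 1(c) gives $\nu_z*\delta_v\preceq\nu_z$ for almost every $z$. By (3), $v\in D(\nu_z)$. ∎

Apply Lemma 3 to a countable dense subset of $F$. Since each $D(\nu_z)$ is closed, this proves (b)$\Rightarrow$(c).

### 4.2. Free directions

Call $v$ *free* for $\nu$ if $Y+\xi v\preceq Y$ for every pair $(Y,\xi)$ with $Y\sim\nu$ and $\xi\ge0$, whatever their dependence. By (3), free vectors belong to $D(\nu)$.

**Lemma 4.** *Let $Y\sim\nu$.*

*(a) If $Y=Z+\zeta v$, where $\zeta$ is real and $\mathbb E[\zeta_+\mid Z]=\infty$ a.s., then $v$ is free.*

*(b) Let $v_1,v_2,\dots$ be free. If the random vector $V$ takes values in the set of their finite nonnegative combinations, then $Y+V\preceq Y$. In particular, the free vectors form a convex cone.*

*Proof.* (a) Given a pair $(Y,\xi)$, glue along $Y$ so that $(Z,\zeta,\xi)$ are jointly defined. Conditionally on $Z$, Lemma 2(b) gives $\zeta+\xi\preceq\zeta$. Apply the affine map $r\mapsto Z+rv$, and then Lemma 1(b).

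(b) By (J), write $V=\sum_i\xi_iv_i$ with measurable $\xi_i\ge0$, only finitely many of which are nonzero at each sample point. Let $I$ be independent of everything else, with $\mathbb P(I=i)=2^{-i}$, and put
$$W=Y+2^I\xi_Iv_I.$$
Given $(Y,(\xi_i)_i)$, the vector $W$ takes finitely many values and has mean $Y+V$. Thus $Y+V\preceq W$.

For each $i$, freeness gives $Y+2^i\xi_iv_i\preceq Y$. Hence $W\preceq Y$ by Lemma 1(b), and we conclude by transitivity. ∎

If $X\le_{\rm cx}Y$, Theorem 2 gives a $D(\nu)$-valued $V$ with $X\preceq Y+V$. Lemma 4(b) therefore yields the following.

> **(∗)** If $D(\nu)$ is generated as a convex cone by countably many free vectors, then $\nu$ is a Strassen law.

### 4.3. Sufficiency of the face condition

Assume (c). Let $L=D\cap(-D)$, which is a face of $D$, and put $P=P_L$. We claim that for every random vector $X$,
$$PX\preceq PY\ \Longrightarrow\ X\preceq Y.\tag{5}$$

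Take the kernel of Lemma 1(d) for $PX\preceq PY$. With $U$ uniform and independent of $X$, draw $Z$ from $\kappa(PX,U)$, and put $W=X-PX+Z$. Then $X\preceq W$, and $PW=Z$ has the law of $PY$.

Both $\mathcal L(W\mid PW=z)$ and $\nu_z=\mathcal L(Y\mid PY=z)$ live on $z+L$. By (c), $L\subseteq D(\nu_z)$, so no nonzero element of $L$ belongs to $K(\nu_z)$. Lemma 2(a), applied on $z+L$, and Lemma 1(b) give $W\preceq Y$. This proves (5).

By (5), every vector of $L$ is free. Next, let $u$ be a unit vector on an extreme ray of the pointed closed cone $D\cap L^\perp$. Then $F=L+\mathbb R_+u$ is a face of $D$, and
$$PY=P_FY+(u\cdot Y)u .$$
By (c), $u$ belongs to $D(\mathcal L(Y\mid P_FY))$, and so it does not belong to $K(\mathcal L(Y\mid P_FY))$. That is, $\mathbb E[(u\cdot Y)_+\mid P_FY]=\infty$ a.s. By Lemma 4(a), $u$ is free for $\mathcal L(PY)$. By (5), it is free for $\nu$.

We have $D=L+(D\cap L^\perp)$, and a pointed closed convex cone in $\mathbb R^d$ is generated by its extreme rays. Hence every vector of $D$ is free, which proves (b).

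Suppose that $D$ has at most countably many faces. Then there are at most countably many vectors $u$ as above. Together with a basis of $L$ and its negatives, they generate $D$. So (∗) proves (a).

Finally, let $D$ be arbitrary. The convex cone generated by a countable dense subset of $D$ contains the relative interior of $D$. If $v$ is in that relative interior, so is $V+v$ for every $V\in D$. For $X\le_{\rm cx}Y$, Theorem 2 and Lemma 4(b) now give
$$X+v\preceq Y+V+v\preceq Y.\qquad∎$$

## 5. Consequences and sharpness

*Proof of the Corollary.*

(1) Let $S$ consist of the vectors $\epsilon v_i$ with $\epsilon\in\{-1,1\}$ and $\mathbb E(\epsilon\zeta_i)_+=\infty$. A finite sum of independent real variables has integrable positive part if and only if each summand does. Hence $K(\mathcal L(Y))$ is the polar of $S$, and $D(\mathcal L(Y))$ is generated by $S$. Each element of $S$ is free, by Lemma 4(a) with $Z=Y-\zeta_iv_i$. Apply (∗).

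(2) Here $D(\nu)=K^\perp$ is its own only face, and the stated condition is (c).

(3) Polar coordinates give $K(\nu)=-\mathbb R_+^2$, so $D(\nu)=\mathbb R_+^2$. But $\mathbb E[Y_1\mid Y_2]<\infty$, so (c) fails for the face $\mathbb R_+(1,0)$.

(4) This is Lemma 1(e). ∎

**Proposition.** *There is a law on $\mathbb R^4$ that satisfies (b) and (c) of Theorem 1 but is not a Strassen law.*

*Proof.* Let $C$ be the middle-thirds Cantor set, and put $v_\theta=(1,\theta,\theta^2)$. The convex cone $\Gamma$ generated by $\{v_\theta:\theta\in C\}$ is closed and has nonempty interior. Each ray $\mathbb R_+v_\theta$ with $\theta\in C$ is a face of it. For $s\in C$, define
$$A_{n,s}=\{y+3^nv_\theta:\ y\in\Gamma,\ |y|\le n,\ \theta\in C,\ |\theta-s|\ge1/n\},\qquad f_s=\sum_{n\ge1}3^{-n}1_{A_{n,s}}.$$
Since $C$ is covered by $2^n$ intervals of length $3^{-n}$, the volume of $A_{n,s}$ is $O(n^32^n)$. So $f_s$ can be normalized to the density of a law $\eta_s$ on $\Gamma$. Let $S$ have an atomless law on $C$, let $Z$ have conditional law $\eta_S$, and put $\nu=\mathcal L(S,Z)$.

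Let $\theta\in C\setminus\{s\}$ and $y\in\Gamma$. For all large $n$, we have $f_s(y+tv_\theta)\ge3^{-n}$ for $t\in[3^n,3^n+1]$. Hence
$$\int_0^\infty t\,f_s(y+tv_\theta)\,dt=\infty.$$
By Lemma 4(a), $v_\theta$ is free for $\eta_s$. Since $\mathbb P(S=\theta)=0$, the same lemma shows that $(0,v_\theta)$ is free for $\nu$, for every $\theta\in C$.

The supports give $D(\eta_s)\subseteq\Gamma$ and $D(\nu)\subseteq\{0\}\times\Gamma$. Equality holds in both, because these cones are closed and contain the free vectors. Every element of $D(\nu)$ is therefore free, so (b) and (c) hold.

On the other hand, $\operatorname{dist}(v_\theta,\mathbb Rv_s)\ge|\theta-s|/\sqrt2$. So a line parallel to $v_s$ meets only finitely many $A_{n,s}$, and the conditional laws of $\eta_s$ on such lines have bounded support. Lemma 3 gives
$$\eta_s*\delta_{v_s}\not\preceq\eta_s\qquad\text{for every }s\in C.$$

By Theorem 2, $(S,Z+v_S)\le_{\rm cx}(S,Z)$. In a representation of this pair, the first coordinates would form a bounded martingale pair with equal second moments, so they would coincide. Conditioning on them, by Lemma 1(c), contradicts the last display. ∎

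## 6. Proof of Theorem 3

The set $\{\mu:\mu\preceq\nu\}$ is analytic by Lemma 1(a). It suffices to work in the plane, with coordinates $(s,t)$. We construct a finite measure $\nu$, which can then be normalized. We also construct a continuous map $T\mapsto\mu_T$ on nonempty trees such that
$$\mu_T\preceq\nu\iff T\text{ has an infinite branch}.\tag{6}$$
By (T), this proves the first assertion. The second follows because a set of the form $\{\mu:(\mu,\theta)\in B\text{ for all }\theta\}$ is coanalytic.

The construction forces any representation to define a unit flow from the root of $T$. We confine the transport through equality in Jensen's inequality, the mechanism behind irreducible components in martingale transport [1, 4].

### Step 1. Intervals

Let $\mathbb T$ be the set of finite sequences of positive integers. Write $un$ for $u$ followed by $n$, and $\|u\|$ for the sum of the entries of $u$. A tree is a subset of $\mathbb T$ closed under initial segments. Trees carry the product topology of $\{0,1\}^{\mathbb T}$.

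Put $R_\varnothing=[0,1]$. If $R_u=[r-l,r+l]$, put
$$I_u=[r-l,r],\qquad R_{un}=[r+4^{-n}l,\ r+2\cdot4^{-n}l].$$
The intervals $I_u$ are pairwise disjoint, and $I_{un}$ lies to the right of $I_u$. If $I_w$ lies between them, then $w$ begins with $um$ for some $m>n$. Hence
$$I_w\text{ lies between }I_u\text{ and }I_{un}\ \Longrightarrow\ \|w\|>\|un\|.\tag{7}$$

Let $\ell_u$ be the affine function of $s$ that agrees with $s^2$ at the endpoints of $I_u$. On $[0,1]$, put
$$\psi(s)=\max\{s^2,\ \sup_u\ell_u(s)\}.$$
Then $0\le\psi\le1$. On the interior of $I_u$, we have $\psi=\ell_u>\ell_w$ for all $w\ne u$. We also regard $\psi$ and $\ell_u$ as functions of $(s,t)$.

### Step 2. The measure $\nu$

Start with the point $o=(1/4,0)$, of mass $1$. List the nonempty sequences $v$ in order of nondecreasing $\|v\|$. For each $v=un$ in turn, we build two *bridges*, first $e=(v,1)$ and then $e=(v,2)$. A bridge consists of an affine function $\ell_e$ that is strictly decreasing in $t$, two points $p,p'$ above the interior of $I_u$, and two points $q,q'$ above the interior of $I_v$.

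Only finitely many points have been placed earlier. By (7), none of their abscissae lies in the closed gap between $I_u$ and $I_v$. So we can choose $\alpha\in\operatorname{int}I_u$ and $\beta\in\operatorname{int}I_v$ such that $[\alpha,\beta]$ contains no earlier abscissa.

Let $c$ be the affine function of $s$ that equals $\psi$ at $\alpha$ and $\beta$. Let $s_v\in(\alpha,\beta)$ be the unique solution of $\ell_u=\ell_v$; it depends only on $v$. The function $c-\ell_u$ vanishes at $\alpha$ and is positive at $\beta$. The function $c-\ell_v$ vanishes at $\beta$ and is positive at $\alpha$. Therefore
$$c<\psi\ \text{ on }[0,1]\setminus[\alpha,\beta],\qquad\Delta:=c(s_v)-\ell_u(s_v)>0 .$$

Now choose, in this order:

1. $\lambda\in(0,1)$ such that $(1-\lambda)\alpha+\lambda s_v\in\operatorname{int}I_u$ and $(1-\lambda)\beta+\lambda s_v\in\operatorname{int}I_v$;
2. $h>0$ such that all earlier bridge functions are negative on $[0,1]\times[h,\infty)$;
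3. $H\ge2h/\lambda$.

Put $\rho=h/H$ and $z=(s_v,H)$, and define
$$\ell_e(s,t)=c(s)-\frac{\Delta t}{H},\qquad p=(1-\rho)(\alpha,0)+\rho z,\qquad p'=(1-\lambda)(\alpha,0)+\lambda z .$$
Define $q,q'$ in the same way, with $\beta$ in place of $\alpha$. All four points have height at least $h$.

We have $\ell_e=\ell_u$ at $(\alpha,0)$ and at $z$, and $\ell_e=\ell_v$ at $(\beta,0)$ and at $z$. Hence $\ell_e=\psi$ at the four points. At earlier points, $\ell_e\le c<\psi$. At later points, $\ell_e<0\le\psi$. Thus
$$\ell_e=\psi\text{ at the four points of }e,\qquad\ell_e<\psi\text{ at all other constructed points}.\tag{8}$$

The numbers $A=(1-\rho)/(\lambda-\rho)$ and $B=(1-\lambda)/(\lambda-\rho)$ lie in $(0,2/\lambda]$. In $\mathbb R^3$ they satisfy
$$A(1,p')-B(1,p)=A(1,q')-B(1,q)=(1,s_v,H).$$

Use subscripts $j=1,2$ for the two bridges of $v$, and let $\Gamma_v$ be the set of their eight points. Require $H_2>H_1$, and put $\varepsilon=1/(H_2-H_1)$. Give $p_j,q_j$ mass $\varepsilon B_j$ each, and give $p_j',q_j'$ mass $\varepsilon A_j$ each. With the notation $[y]=\nu(\{y\})(1,y)$,
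$$[p_j']-[p_j]=[q_j']-[q_j]=\varepsilon\,(1,s_v,H_j).\tag{9}$$

The parameter $H_2$ is chosen last. As $H_2\to\infty$, all eight masses are $O(1/H_2)$, all eight points have norm $O(H_2)$, and $p_1',p_2$ stay bounded. For the $k$th sequence in the list, we can therefore arrange that
$$\sum_{y\in\Gamma_v}\nu(\{y\})\big(1+g(|y|)\big)+\big|[p_1']\big|+\big|[p_2]\big|\le2^{-k}.\tag{10}$$
This defines a finite atomic measure $\nu$ on $[0,1]\times[0,\infty)$ with $\int g(|y|)\,d\nu<\infty$.

### Step 3. The measures $\mu_T$

For $v=un$, consider two ways of distributing $\Gamma_v$ among four owners.

| State | node $u$ | bridge $(v,1)$ | bridge $(v,2)$ | node $v$ |
|---|---|---|---|---|
| off | $p_1',\ p_2$ | $p_1,\ q_1'$ | $p_2',\ q_2$ | $q_1,\ q_2'$ |
| on | $p_1,\ p_2'$ | $p_1',\ q_1$ | $p_2,\ q_2'$ | $q_1',\ q_2$ |

The *moment vector* of a set of atoms is the sum of its vectors $[y]$. By (9), switching from off to on adds $(0,0,1)$ to the moment vector of $u$ and subtracts $(0,0,1)$ from that of $v$. The moment vectors of both bridges are unchanged.

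Given a nonempty tree $T$, partition the atoms of $\nu$ into blocks:

- give $o$ to the root;
- for $v\in T\setminus\{\varnothing\}$, distribute $\Gamma_v$ in the off state;
- for $v\notin T$, make each point of $\Gamma_v$ a singleton block.

Let $\eta_i$ be the restriction of $\nu$ to block $i$. By (10), each $\eta_i$ has a finite first moment. Collapse each block to its barycenter. Then move the root's atom upward so that its $t$-moment increases by $1$. Call the result
$$\mu_T=\sum_i|\eta_i|\,\delta_{x_i}.$$

The map $T\mapsto\mu_T$ is continuous. Indeed, the presence of a given block depends on one coordinate of $T$. By (10), its moment vector is a uniformly convergent sum of locally constant functions of $T$. Finally, each atom has at most three possible owners (a node, a bridge, or itself), so the block masses have a summable bound independent of $T$.

### Step 4. An infinite branch gives a representation

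Switch on $\Gamma_v$ for every nonempty $v$ on the branch. The root gains $(0,0,1)$. Every other node on the branch gains and loses $(0,0,1)$, and all remaining moment vectors are unchanged. Each new block has a finite first moment, and collapsing the new blocks gives exactly $\mu_T$. Hence $\mu_T\preceq\nu$.

### Step 5. A representation gives an infinite branch

Suppose $(X,Y,\mathcal G)$ represents the normalized pair $(\mu_T,\nu)$. The coordinates of $Y$ are nonnegative, so the tower property gives $\mathbb E[Y\mid X]=X$. Put
$$\nu_i=|\eta_i|\,\mathcal L(Y\mid X=x_i).$$
Then $\sum_i\nu_i=\nu$, even if some of the $x_i$ coincide. Each $\nu_i$ has the same mass and first moments as $\eta_i$, except that the root's $t$-moment is larger by $1$.

Each node or bridge block already has an affine function $\ell_i$. For a singleton $\{y\}$, put $\ell_i=(\ell_e+\ell_w)/2$, where $y$ belongs to the bridge $e$ and lies above $I_w$. In every case, $\ell_i\le\psi$ on all atoms of $\nu$, with equality on block $i$. Since $\ell_\varnothing$ does not depend on $t$, we have $\int\ell_i\,d\nu_i=\int\ell_i\,d\eta_i$ for all $i$. Therefore
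$$\sum_i\int(\psi-\ell_i)\,d\nu_i=\sum_i\Big(\int\psi\,d\nu_i-\int\psi\,d\eta_i\Big)=0.$$
The last equality is valid because $\psi$ is bounded. It follows that each $\nu_i$ is carried by $\{\ell_i=\psi\}$.

For a singleton $\{y\}$, (8) shows that this set contains exactly two atoms, one of which is $y$. Since $\nu_i$ has barycenter $y$, we get $\nu_i=\eta_i$. So the singletons use all the mass of $\Gamma_v$ for $v\notin T$.

For $v=un\in T$, only the two bridges of $v$ and the nodes $u$ and $v$ can charge $\Gamma_v$. The two bridge measures live on $\Gamma_v$ and have unchanged $t$-moments. Hence
$$f_v:=\int_{\Gamma_v}t\,d(\nu_u-\eta_u)=-\int_{\Gamma_v}t\,d(\nu_v-\eta_v).$$

Put $f_\varnothing=1$. The measures $\nu_u$ and $\eta_u$ live on $\Gamma_u$ and on the sets $\Gamma_{un}$ with $un\in T$. For the root, $\Gamma_u$ is replaced by $\{o\}$, where $t=0$. The $t$-moment condition for the node $u$ thus reads
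$$f_u=\sum_{n:\ un\in T}f_{un}\qquad(u\in T).$$
The series converges absolutely, because $\nu_u$ and $\eta_u$ have finite first moments.

So every node with $f_u>0$ has a child in $T$ with $f_{un}>0$. Starting from the root, we obtain an infinite branch. This proves (6) and Theorem 3. ∎
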